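\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\dom}{dom}

\title{The Exact Conjugate of Robust Convex Integral Functionals}
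\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the convex conjugate of the robust integral functional
\[
  \cI(\xi)=\sup_Q\Bigl(\int_\Omega f(\omega,\xi(\omega))\,Q(d\omega)-\gamma(Q)\Bigr),
\]
given by a normal convex integrand $f$ and a convex penalty $\gamma$ on
probability measures. Owari bounded this conjugate from above and below, for a
dominated penalty with weakly compact sublevel sets and under a uniform
integrability condition on $f$, and showed that both bounds may be strict. We
replace the bounds by an equality. It requires none of these three hypotheses,
and holds for vector-valued $\xi$ in any linear space containing $L^\infty$. We
then characterize the penalties for which the equality reduces to Rockafellar's
direct sum, represent its singular part as a divergence in the finite-valued
case, and evaluate the new term for $\phi$-divergence penalties and for a moment
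constraint.

\medskip\noindent
\textbf{Key Words:} convex integral functionals, conjugate duality, finitely
additive measures, model uncertainty
\end{abstract}

\section{Introduction}

Consider a normal convex integrand $f$ on a probability space
$(\Omega,\cF,\PP)$, and write $f(\xi)$ for $\omega\mapsto f(\omega,\xi(\omega))$.
Rockafellar \cite{R71} proved that, if $f$ is suitably integrable, the functional
$I_f(\xi)=\E[f(\xi)]$ on $L^\infty$ has the conjugate
\begin{equation}\label{eq:Rock}
  I_f^*(\nu)=\E\bigl[f^*(d\nu_r/d\PP)\bigr]+\sup_{\xi\in\dom I_f}\nu_s(\xi),
  \qquad \nu\in(L^\infty)^*.
\end{equation}
Here $\nu_r$ is the countably additive part of $\nu$ and $\nu_s$ is the purely
finitely additive part. Kozek \cite{Kozek} extended the formula to Orlicz spaces.

In robust utility maximization, and in distributionally robust optimization
generally, the expectation is replaced by a penalized worst case,
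\[
  \cI(\xi)=\cI_{f,\gamma}(\xi):=\sup_Q\bigl(\E_Q[f(\xi)]-\gamma(Q)\bigr),
\]
and the conjugate $\cI^*$ is the objective of the dual problem. Owari \cite{O15}
proved that
\begin{equation}\label{eq:Owari}
  \cH_{f^*,\gamma}(\nu_r)+\sup_{\xi\in\cD}\nu_s(\xi)
  \le \cI^*(\nu)\le
  \cH_{f^*,\gamma}(\nu_r)+\sup_{\xi\in\dom\cI}\nu_s(\xi).
\end{equation}
In this estimate
$\cH_{f^*,\gamma}(\nu_r)=\inf_Q(\cH_{f^*}(\nu_r|Q)+\gamma(Q))$, where
$\cH_{f^*}$ is the $f^*$-divergence, and $\cD$ is the set of $\xi$ for which
$f(\xi)^+$ is uniformly integrable in a sense determined by $\gamma$. The
hypotheses are that all models $Q$ are dominated by $\PP$, that $\gamma$ has weakly
compact sublevel sets, that $\cD\ne\emptyset$, and an integrability condition on
$f^*$. An example in \cite{O15} shows that both inequalities can be strict, so
that $\cI^*$ is left undetermined. The later paper \cite{O24} treats non-dominated
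models on a different domain, the bounded continuous functions. It assumes uniform
integrability of $f(\cdot,x)^+$ for every $x$, and no singular term arises there.

Our main result, Theorem~\ref{thm:main}, is an equality for $\cI^*$. In the setting
of \eqref{eq:Owari} it reads
\begin{equation}\label{eq:intro}
  \cI^*(\nu)=\min_Q\Bigl\{\cH_{f^*}(\nu_r|Q)+\gamma(Q)
  +\sup_\xi\bigl(\nu_s(\xi)-\tau(f(\xi)|Q)\bigr)\Bigr\}.
\end{equation}
The new term $\tau(X|Q)$ is the amount by which $Q'\mapsto\E_{Q'}[X]-\gamma(Q')$
fails to be upper semicontinuous at $Q$. It depends only on the tails of $X$. The
regular and singular parts of $\nu$ are thus separated for each model, but they
have to share the model. Both bounds in \eqref{eq:Owari} follow at once. The theorem
itself assumes neither domination, nor compactness, nor $\cD\neq\emptyset$. Without
compactness the minimum runs over finitely additive models.

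Three further results describe the singular term. First, in the setting of
\eqref{eq:Owari}, the only direct sum that $\cI^*$ can be is the upper bound, and
Theorem~\ref{thm:split} characterizes the penalties for which this happens for
every $f$. Second, for finite-valued integrands the singular term is itself a
robust divergence (Theorem~\ref{thm:finite}). Third, $\tau$ has a closed form for
convex functions of a $\phi$-divergence (Theorem~\ref{thm:phi}). For instance, on
the relative entropy ball $\{Q:D(Q)\le r\}$,
\[
  \tau(X|Q)=\bigl(r-D(Q)\bigr)\inf\{t>0:\ \E[e^{X/t}]<\infty\},
\]
the unused entropy multiplied by the exponential scale of the tail of $X$.

Several tools come from earlier work. We separate $\nu_r$ from $\nu_s$ by the
pasting argument of \cite{R71}, in the form used in \cite{O15}. The minimizer comes
from the standard perturbation argument behind the abstract rules for conjugates of
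compositions \cite{BGW,Z}. Compactifying the index set of a supremum and
regularizing the family from above is a device of Correa, Hantoute and L\'opez
\cite{CHL}. Liebrich and Svindland \cite{LS} relate continuity of a risk measure in
the tails to the regularity of its subgradients. For subgradients of compositions
with finite risk measures on $L^p$, see \cite{DR}.

\section{Preliminaries}

Throughout, $(\Omega,\cF)$ is a measurable space and $\cQ$ is the set of all
probability measures on it, with the topology of setwise convergence. We write
$\delta_A$ for the function equal to $0$ on $A$ and to $+\infty$ elsewhere. The
following assumption is always in force.

\begin{assumption}\label{as:gamma}
The function $\gamma:\cQ\to[0,\infty]$ is convex and lower semicontinuous (lsc),
and $\inf\gamma=0$. We put $\cQ_\gamma:=\{\gamma<\infty\}$.
\end{assumption}

A set in $\cF$ is \emph{polar} if it is null for every $Q\in\cQ_\gamma$. The spaces
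$L^0$ and $L^\infty$ of real, respectively bounded, measurable functions are formed
modulo polar sets, and relations between functions are understood outside a polar
set. By the \emph{dominated case} we mean that the polar sets are the null sets of
a probability $\PP$. This is the setting of \cite{O15}, and there $\E$ stands for
$\E_\PP$.

The dual of $L^\infty$ is the space $ba$ of bounded finitely additive measures
vanishing on polar sets. It carries the weak* topology, which on probability
measures is that of setwise convergence. By \cite{YH}, each $\nu\in ba$ is uniquely
the sum of a countably additive $\nu_r\in ca$ and a purely finitely additive
$\nu_s\in ba^s$, and both are positive if $\nu$ is. Moreover, for $m\in ca_+$ and
$\lambda\in ba^s_+$,
\begin{equation}\label{eq:YH}
  \text{there are increasing $A_n\in\cF$ with $m(A_n^c)\to0$ and
  $\lambda(A_n)=0$ for all $n$.}
\end{equation}
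Indeed, $m\wedge\lambda=0$ gives sets $E_k$ with $m(E_k^c)+\lambda(E_k)<2^{-k}$,
and we take $A_n=\bigcap_{k\ge n}E_k$. A subscript $d$, as in $L^\infty_d$ or
$ba_d$, indicates values in $\R^d$.

\subsection{The Penalty Function and Its Orlicz Space}

As in \cite{O15}, put
\[
  \rho(X):=\sup_{Q\in\cQ_\gamma}\bigl(\E_Q[X]-\gamma(Q)\bigr),\qquad
  \|X\|_\rho:=\sup_{Q\in\cQ_\gamma}\frac{\E_Q[|X|]}{1+\gamma(Q)},
\]
\[
  L^\rho:=\{X\in L^0:\|X\|_\rho<\infty\},\qquad
  M^\rho_u:=\bigl\{X\in L^0:\lim_N\rho(k|X|\ind_{\{|X|>N\}})=0\ \ \forall k>0\bigr\}.
\]
The value $\rho(X)$ is defined for every $(-\infty,\infty]$-valued measurable $X$
with $X^-\in L^\rho$. If it is finite then $X\in L^\rho$, because
$\E_Q[X^+]\le\rho(X)+\gamma(Q)+\E_Q[X^-]$. The convex set $\dom\rho$ contains the
unit ball of $L^\rho$, so its interior is
\[
  \cU:=\{X\in L^\rho:\ \rho(aX)<\infty\text{ for some }a>1\}.
\]
Like $\dom\rho$, the convex set $\cU$ is stable under adding elements of $L^\infty$
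and subtracting elements of $L^\rho_+$. It contains $M^\rho_u$, and it equals
$L^\rho$ when $\gamma=\delta_{\mathcal P}$ for a set $\mathcal P$.

We extend the penalty to $ba$ in the way customary for risk measures
\cite[Ch.~4]{FS}:
\[
  \bar\gamma(\mu):=\sup_{Y\in L^\infty}\bigl(\mu(Y)-\rho(Y)\bigr),\qquad
  \cM_\gamma:=\{\mu\in ba:\bar\gamma(\mu)<\infty\}.
\]
Since $\rho$ is increasing and $\rho(c)=c$ for constants, each $\mu\in\cM_\gamma$
is a finitely additive probability. If $\|X\|_\rho\le1$, then
$\mu_r(|X|\wedge n)\le\mu(|X|\wedge n)\le1+\bar\gamma(\mu)$. Hence $\mu_r$
integrates every element of $L^\rho$.

\subsection{The Tail Functional}

For $X\in\cU$ and $\mu\in ba$, define the upper semicontinuous envelope
\[
  \bar\rho(X|\mu):=\limsup_{\cQ_\gamma\ni Q\to\mu}\bigl(\E_Q[X]-\gamma(Q)\bigr)
  \le\rho(X).
\]
The value $Q=\mu$ is allowed in the limit, and $\sup\emptyset=-\infty$.

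\begin{lemma}\label{lem:env}
Let $X\in\cU$ and $\mu\in ba$. Then
\begin{equation}\label{eq:env}
  \bar\rho(X|\mu)=\inf_{Y\in L^\infty}\bigl(\rho(X+Y)-\mu(Y)\bigr),
\end{equation}
and this value is finite if and only if $\mu\in\cM_\gamma$. Moreover:
\begin{enumerate}
\item[(a)] $\bar\gamma=\gamma$ on $\cQ\cap ba$, and $\cM_\gamma=\cQ_\gamma$ if the
  sublevel sets of $\gamma$ are compact;
\item[(b)] in the dominated case, the upper limit at $\mu\in\cQ_\gamma$ may be taken
  with respect to the norm of $L^1(\PP)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varphi(Q)=\gamma(Q)-\E_Q[X]$ on $\cQ_\gamma$, and $\varphi=\infty$ elsewhere
in $ba$. This function is proper, convex and bounded below by $-\rho(X)$, and its
conjugate on $L^\infty$ is $\rho(X+\cdot)$. By the Fenchel--Moreau theorem its
weak* lsc hull, which is $-\bar\rho(X|\cdot)$, equals its biconjugate. This is
\eqref{eq:env}. In the dominated case the norm lsc hull of $\varphi$ on $L^1(\PP)$
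equals the same biconjugate, which gives (b).

Taking $X=0$ yields $\bar\gamma(\mu)=\liminf_{Q\to\mu}\gamma(Q)$. This gives (a),
since $\gamma$ is lsc and compact sets are closed in $ba$. Finally, if $a>1$ and
$\rho(aX)<\infty$, then
\begin{equation}\label{eq:two}
  -\|X\|_\rho-(1+\|X\|_\rho)\gamma(Q)\le\E_Q[X]-\gamma(Q)
  \le\frac{\rho(aX)}a-\Bigl(1-\frac1a\Bigr)\gamma(Q).
\end{equation}
So $\bar\rho(X|\mu)$ is finite exactly when $\liminf_{Q\to\mu}\gamma(Q)$ is.
\end{proof}

The \emph{tail functional} is
\begin{equation}\label{eq:tau}
  \tau(X|\mu):=\bar\rho(X|\mu)-\bigl(\mu_r(X)-\bar\gamma(\mu)\bigr),
  \qquad X\in\cU,\ \mu\in\cM_\gamma.
\end{equation}
It is determined by $\gamma$ alone.

\begin{lemma}\label{lem:tau}
For $\mu\in\cM_\gamma$, the function $\tau(\cdot|\mu)$ is finite, convex and
increasing on $\cU$, vanishes at $0$, and satisfies
\begin{equation}\label{eq:shift}
  \tau(X+Y|\mu)=\tau(X|\mu)+\mu_s(Y),\qquad Y\in L^\infty.
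\end{equation}
For $Q\in\cQ_\gamma$ we have $\tau(X|Q)\ge0$, with equality if $X^+\in M^\rho_u$.
\end{lemma}

\begin{proof}
As an upper limit of increasing affine functions, $\bar\rho(\cdot|\mu)$ is convex
and increasing. By \eqref{eq:env}, $\bar\rho(0|\mu)=-\bar\gamma(\mu)$ and
$\bar\rho(X+Y|\mu)=\bar\rho(X|\mu)+\mu(Y)$. This proves the first sentence except
for monotonicity. If $Z\ge0$ and $X,X+Z\in\cU$, then
\[
  \bar\rho(X+Z|\mu)\ge\bar\rho(X|\mu)+\mu(Z\wedge n)
  \ge\bar\rho(X|\mu)+\mu_r(Z\wedge n),
\]
and $n\to\infty$ gives $\tau(X+Z|\mu)\ge\tau(X|\mu)$.

The inequality $\tau(X|Q)\ge0$ holds by definition, as $\bar\gamma(Q)=\gamma(Q)$.
Let $X^+\in M^\rho_u$ and $X_N=X^+\ind_{\{X^+>N\}}$. Monotonicity,
\eqref{eq:shift} and convexity give, for $k\ge1$,
\[
  \tau(X|Q)\le\tau(X_N|Q)\le\frac{\tau(kX_N|Q)}k\le\frac{\rho(kX_N)+\gamma(Q)}k.
\]
Let $N\to\infty$, and then $k\to\infty$.
\end{proof}

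\subsection{Robust Integral Functionals and the $f^*$-divergence}

Let $\cX$ be a linear space with $L^\infty_d\subset\cX\subset L^0_d$. Let $\cX'$
consist of the linear functionals $\nu$ on $\cX$ whose restriction to $L^\infty_d$
belongs to $ba_d$, and whose regular part $\nu_r\in ca_d$ integrates each
$\xi\in\cX$ componentwise. On $\cX$ we set $\nu_s:=\nu-\nu_r$. In the principal case
$\cX=L^\infty_d$, we have $\cX'=ba_d$. If $\cX$ is an $L^p$ or Orlicz space in the
dominated case, then $\cX'$ contains the whole norm dual, since for each component
$|\nu_r|(|\xi|\wedge n)\le|\nu|(|\xi|\wedge n)\le\|\nu\|\,\|\xi\|$.

Let $f:\Omega\times\R^d\to(-\infty,\infty]$ be a proper normal convex integrand.
This means that $\omega\mapsto\operatorname{epi}f(\omega,\cdot)$ is measurable, with
nonempty closed convex values \cite[Ch.~14]{RW}.

\begin{assumption}\label{as:f}
We have $f(\xi)^-\in L^\rho$ for all $\xi\in\cX$, and $f(\xi_0)\in\cU$ for some
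$\xi_0\in\cX$.
\end{assumption}

The first condition makes $\cI(\xi):=\rho(f(\xi))$ a well-defined convex function on
$\cX$. If $\gamma=\delta_{\mathcal P}$, the second only says that
$\cI\not\equiv\infty$. Both follow from the hypotheses of \eqref{eq:Owari}, which
are that $\eta_0,f^*(\eta_0)^+\in L^\rho$ for some $\eta_0$ and that
\[
  \cD:=\{\xi\in\cX:f(\xi)^+\in M^\rho_u\}
\]
is nonempty, with $\cX=L^\infty$. Indeed,
$f(\xi)\ge\xi\eta_0-f^*(\eta_0)^+$ and $M^\rho_u\subset\cU$.

Put $\cX_f:=\{\xi\in\cX:f(\xi)\in\cU\}$, so that $\cD\subset\cX_f\subset\dom\cI$. If
$\xi\in\dom\cI$ and $0\le t<1$, then $tf(\xi)+(1-t)f(\xi_0)\in\cU$, and therefore
$t\xi+(1-t)\xi_0\in\cX_f$. Letting $t\uparrow1$, we see that
\begin{equation}\label{eq:core}
  \text{a finite concave function on $\dom\cI$ has the same supremum on $\cX_f$.}
\end{equation}

Following \cite{O15}, define
\[
  \tilde f^*(\omega,y,z):=\sup_{x\in\dom f(\omega,\cdot)}
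  \bigl(x\cdot y-zf(\omega,x)\bigr),\qquad y\in\R^d,\ z\ge0.
\]
For $z>0$ this is $zf^*(\omega,y/z)$. The epigraph of $f$ has a sequence of
measurable selections that is dense in it for each $\omega$
\cite[Th.~14.5]{RW}. Their $\R^d$-components $x_j$ satisfy
\begin{equation}\label{eq:Castaing}
  f(x_j)<\infty,\qquad \tilde f^*(\cdot,y,z)=\sup_j\bigl(x_j\cdot y-zf(x_j)\bigr),
\end{equation}
so $\tilde f^*$ is measurable. For $\nu\in\cX'$ and $\mu\in\cM_\gamma$, put
\begin{equation}\label{eq:H}
  \cH_{f^*}(\nu_r|\mu_r):=\int\tilde f^*(\cdot,\eta,\psi)\,dm,\qquad
  \eta=\frac{d\nu_r}{dm},\quad\psi=\frac{d\mu_r}{dm},
\end{equation}
where $m\in ca_+$ dominates $\nu_r$ and $\mu_r$. By positive homogeneity the choice
of $m$ is immaterial. The integral exists in $(-\infty,\infty]$, because the
integrand is at least $\xi_0\cdot\eta-\psi f(\xi_0)\in L^1(m)$. Finally, let
$\cH_{f^*,\gamma}(\nu_r):=\inf_{Q\in\cQ_\gamma}(\cH_{f^*}(\nu_r|Q)+\gamma(Q))$.

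\section{Statements of Main Results}

\subsection{An Exact Formula for the Conjugate}

For $\nu\in\cX'$ and $\mu\in\cM_\gamma$, let
\[
  \cI^*(\nu):=\sup_{\xi\in\cX}\bigl(\nu(\xi)-\cI(\xi)\bigr),\qquad
  \cS_f(\nu_s|\mu):=\sup_{\xi\in\cX_f}\bigl(\nu_s(\xi)-\tau(f(\xi)|\mu)\bigr).
\]

\begin{theorem}\label{thm:main}
Under Assumptions~\ref{as:gamma} and~\ref{as:f}, for every $\nu\in\cX'$,
\begin{equation}\label{eq:main}
  \cI^*(\nu)=\min_{\mu\in\cM_\gamma}
  \bigl\{\cH_{f^*}(\nu_r|\mu_r)+\bar\gamma(\mu)+\cS_f(\nu_s|\mu)\bigr\}.
\end{equation}
\end{theorem}

We prove this in Section~\ref{sec:pfmain}. The first corollary covers the setting of
\cite{O15}.

\begin{corollary}[Compact case]\label{cor:compact}
Suppose in addition that the sublevel sets of $\gamma$ are compact. Then
\[
  \cI^*(\nu)=\min_{Q\in\cQ_\gamma}
  \bigl\{\cH_{f^*}(\nu_r|Q)+\gamma(Q)+\cS_f(\nu_s|Q)\bigr\}.
\]
If $\cD\neq\emptyset$, then both bounds in \eqref{eq:Owari} hold.
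\end{corollary}

\begin{proof}
The formula follows from Lemma~\ref{lem:env}(a). By Lemma~\ref{lem:tau},
$\sup_{\cD}\nu_s\le\cS_f(\nu_s|Q)\le\sup_{\dom\cI}\nu_s$ for every
$Q\in\cQ_\gamma$.
\end{proof}

If $\cD=\emptyset$, the formula carries new information even for countably additive
$\nu$: the penalty $\gamma(Q)$ has to be lowered by
$\inf_{\xi\in\cX_f}\tau(f(\xi)|Q)$.

\begin{corollary}[Subgradients]
Under the assumptions of Theorem~\ref{thm:main}, $\nu\in\cX'$ is a subgradient of
$\cI$ at $\xi\in\cX_f$ if and only if some $\mu\in\cM_\gamma$ satisfies the
following, with $m,\eta,\psi$ as in \eqref{eq:H}:
\begin{enumerate}
\item[(a)] $\bar\rho(f(\xi)|\mu)=\cI(\xi)$;
\item[(b)] $\xi\cdot\eta-\psi f(\xi)=\tilde f^*(\cdot,\eta,\psi)$ $m$-a.e.;
\item[(c)] $\xi$ attains the supremum defining $\cS_f(\nu_s|\mu)$.
\end{enumerate}
\end{corollary}

\begin{proof}
By \eqref{eq:tau} and \eqref{eq:main}, $\cI(\xi)+\cI^*(\nu)-\nu(\xi)$ is the minimum
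over $\mu$ of
\begin{multline*}
  \bigl[\cI(\xi)-\bar\rho(f(\xi)|\mu)\bigr]
  +\bigl[\cH_{f^*}(\nu_r|\mu_r)+\mu_r(f(\xi))-\nu_r(\xi)\bigr]\\
  +\bigl[\cS_f(\nu_s|\mu)+\tau(f(\xi)|\mu)-\nu_s(\xi)\bigr].
\end{multline*}
The brackets are nonnegative, and they vanish exactly under (a), (b) and (c),
respectively.
\end{proof}

\begin{remark}[Sharpness]
Take $\cX=L^\infty$ and $f(\cdot,x)=X+x$. Then $\cH_{f^*}(\nu_r|Q)=\infty$ unless
$\nu_r=Q$. This integrand shows three things.

(1) For $X\in\cU$, \eqref{eq:env} gives $\cI^*(\mu)=-\bar\rho(X|\mu)$. So any
formula for $\cI^*$ valid for all integrands must determine $\tau$.

(2) If $X=0$ and $\nu\in\cM_\gamma\setminus\cQ_\gamma$, then $\cI^*(\nu)<\infty$,
whereas $\cH_{f^*}(\nu_r|Q)=\infty$ for all $Q\in\cQ_\gamma$. So the finitely additive
models in \eqref{eq:main} are needed whenever there are any.

(3) The condition $f(\xi_0)\in\cU$ cannot be replaced by finiteness of $\cI$. Let
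$\gamma$ be the relative entropy with respect to $\PP$, so that
$\cM_\gamma=\cQ_\gamma$. Take $X\ge0$ with $\E[e^X]<\infty=\E[Xe^X]$, and let
$d\nu/d\PP=e^X/\E[e^X]$. Then $\cI(\xi)=\log\E[e^{X+\xi}]$ is finite on $L^\infty$,
and $\cI^*(\nu)=-\log\E[e^X]$ by Jensen's inequality. But $\gamma(\nu)=\infty$, so
$\cH_{f^*}(\nu|Q)=\infty$ for every $Q\in\cM_\gamma$.
\end{remark}

\subsection{When Is the Conjugate a Direct Sum?}

In this subsection and the next, $\cX=L^\infty_d$. We say that $\cI^*$ \emph{splits}
if $\cI^*(\nu)=R(\nu_r)+S(\nu_s)$ on $ba_d$ for some $(-\infty,\infty]$-valued
functions $R$ and $S$.

\begin{proposition}\label{prop:rigid}
If $\cI$ is proper and $\sigma(L^\infty_d,ca_d)$-lsc, and $\cI^*$ splits, then
\[
  \cI^*(\nu)=\cI^*(\nu_r)+\sup_{\xi\in\dom\cI}\nu_s(\xi),\qquad\nu\in ba_d.
\]
\end{proposition}

\begin{proof}
The inequality ``$\le$'' is immediate. By the Fenchel--Moreau theorem,
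$\cI(\xi)=\sup_{\alpha\in ca_d}(\alpha(\xi)-\cI^*(\alpha))$. In particular $\cI^*$
is finite somewhere on $ca_d$, so we may normalize $S(0)=0$ and $R=\cI^*|_{ca_d}$.
For $\xi\in\dom\cI$ and $\alpha\in ca_d\cap\dom\cI^*$, the definition of
$\cI^*(\alpha+\nu_s)$ gives
\[
  \alpha(\xi)-\cI^*(\alpha)+\nu_s(\xi)\le\cI(\xi)+S(\nu_s).
\]
Taking the supremum over $\alpha$ yields $\nu_s(\xi)\le S(\nu_s)$.
\end{proof}

Lower semicontinuity holds under the hypotheses of \eqref{eq:Owari}
\cite[\S2.2]{O15}. Hence, as soon as the upper bound there is strict at one point, no
choice of singular term turns it into an equality. The two parts must then be
coupled, as they are in \eqref{eq:intro}. The next theorem says for which penalties
this never occurs.

\begin{theorem}\label{thm:split}
Under Assumption~\ref{as:gamma}, the following are equivalent:
\begin{enumerate}
\item[(i)] for every $d$ and every $f$ satisfying Assumption~\ref{as:f},
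  \[
    \cI^*(\nu)=\cH_{f^*,\gamma}(\nu_r)+\sup_{\xi\in\dom\cI}\nu_s(\xi),
    \qquad\nu\in ba_d;
  \]
\item[(ii)] $\cI^*$ splits whenever $d=1$ and $f(\cdot,x)=Wx$ with
  $1\le W\in L^\rho$;
\item[(iii)] $\rho(X_n)\downarrow\rho(X)$ whenever $X_n,X\in\cU$ and
  $X_n\downarrow X$;
\item[(iv)] $\cM_\gamma=\cQ_\gamma$, and $\tau=0$ on $\cU\times\cQ_\gamma$.
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{sec:pfsplit}.

\subsection{The Singular Part in the Finite-Valued Case}

Suppose that
\begin{equation}\label{eq:fin}
  f(\cdot,x)\in L^\rho\quad\text{for every }x\in\R^d,
\end{equation}
as is the case if $\cI$ is finite on $L^\infty_d$. Then the supremum over $\xi$ in
$\cS_f$ can also be replaced by a pointwise conjugation.

We first normalize $f$. Let $F_n=2|f(\cdot,0)|+\sum_{v\in\{-n,n\}^d}|f(\cdot,v)|$.
Convexity, and the inequality $f(\cdot,x)\ge2f(\cdot,0)-f(\cdot,-x)$, give
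$|f(\cdot,x)|\le F_n$ on $[-n,n]^d$. Thus
$w=1+\sum_n2^{-n}F_n/(1+\|F_n\|_\rho)$ satisfies
\begin{equation}\label{eq:w}
  1\le w\in L^\rho,\qquad \sup_{|x|\le n}|f(\cdot,x)|\le C_nw\quad(n\ge1)
\end{equation}
for some constants $C_n$. Fix any such $w$ and put $g=f/w$.

Let $Y\mapsto\hat Y$ be the Gelfand isomorphism of $L^\infty$ onto $C(K)$, where $K$
is compact Hausdorff. It carries each $\lambda\in ba$ to a Radon measure
$\hat\lambda$ on $K$ (cf.\ \cite{YH}). Set
$\hat g(k,x):=\widehat{g(\cdot,x)}(k)$. By Lemma~\ref{lem:stone} below, $\hat g$ is
continuous, and convex in $x$. Its divergence \eqref{eq:H} is
\[
  \cH_{\hat g^*}(\hat\nu|\hat\lambda)=
  \begin{cases}
    \int_K\hat g^*\bigl(\cdot,d\hat\nu/d\hat\lambda\bigr)\,d\hat\lambda
      &\text{if }\hat\nu\ll\hat\lambda,\\
    +\infty&\text{otherwise.}
  \end{cases}
\]
Define a penalty on singular measures, which depends on $f$ only through $w$:
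\[
  \gamma_s(\lambda|\mu):=\sup\{\lambda(Y)-\tau(wY|\mu):\ Y\in L^\infty,\ wY\in\cU\}.
\]

\begin{theorem}\label{thm:finite}
Suppose Assumptions~\ref{as:gamma} and~\ref{as:f} and \eqref{eq:fin}. For all
$\nu\in ba_d$ and $\mu\in\cM_\gamma$,
\[
  \cS_f(\nu_s|\mu)=\min_{\lambda\in ba^s_+}
  \bigl\{\cH_{\hat g^*}(\hat\nu_s|\hat\lambda)+\gamma_s(\lambda|\mu)\bigr\}.
\]
\end{theorem}

The proof is in Section~\ref{sec:pffinite}. When $\mu=Q$ and $\tau(\cdot|Q)=0$ on
$\cU=L^\rho$, only $\lambda=0$ has finite penalty. This explains why singular
measures are excluded for finite integrands in the classical case \eqref{eq:Rock}.

\subsection{Examples: Divergence Penalties and a Moment Constraint}

The space $\cX$ is again arbitrary. Fix a probability $\PP$ and a continuous convex
function $\phi:[0,\infty)\to[0,\infty)$ with $\phi(1)=0$ and $\phi(y)/y\to\infty$ as
$y\to\infty$. Put $D(Q)=\E[\phi(dQ/d\PP)]$ if $Q\ll\PP$, and $D(Q)=\infty$ otherwise.
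Let $h:[0,\infty]\to[0,\infty]$ be convex, lsc, nondecreasing and finite near $0$,
with $h(0)=0$ and $\lim_{s\to\infty}h(s)=\infty$. Consider
\[
  \gamma(Q):=h(D(Q)).
\]
Its sublevel sets are convex, norm closed and uniformly integrable, hence weakly
compact in $L^1(\PP)$, and $\gamma(\PP)=0$. So we are in the dominated case and
Corollary~\ref{cor:compact} applies. The function
$\phi^*(x)=\sup_{y\ge0}(xy-\phi(y))$ is finite, nondecreasing and bounded below. With
$\phi^*(\infty)=\infty$ and $\inf\emptyset=\infty$, let
\[
  \theta(X):=\inf\{t>0:\ \E[\phi^*(X/t)]<\infty\}.
\]

\begin{theorem}\label{thm:phi}
For $\gamma=h\circ D$, the function $\theta$ is finite on $L^\rho$, and
\begin{equation}\label{eq:phi}
  \tau(X|Q)=\sup_{s\ge0}\bigl\{s\,\theta(X)-h(D(Q)+s)+h(D(Q))\bigr\},
  \qquad X\in\cU,\ Q\in\cQ_\gamma.
\end{equation}
Moreover:
\begin{enumerate}
\item[(a)] The conditions of Theorem~\ref{thm:split} hold if and only if $h$ is
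  linear or $\theta=0$ on $L^\rho$.
\item[(b)] If $h=\delta_{[0,r]}$ with $r>0$, and $f$ satisfies
  Assumption~\ref{as:f}, then
  \[
    \cI^*(\nu)=\min_{D(Q)\le r}\Bigl\{\cH_{f^*}(\nu_r|Q)
    +\sup_{t>0}\bigl(\sigma_t(\nu_s)-t(r-D(Q))\bigr)\Bigr\},
  \]
  where $\sigma_t(\nu_s):=\sup\{\nu_s(\xi):\xi\in\cX,\ \E[\phi^*(f(\xi)/t)]<\infty\}$.
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{sec:pfphi}. Note that $\sigma_t$ is the classical
singular term in \eqref{eq:Rock} for the integrand $\phi^*(f/t)$. By (a), the upper
bound in \eqref{eq:Owari} is always exact for the entropic \emph{penalty}. For an
entropy \emph{ball} it is not.

\begin{example}[Entropy ball]
Let $\phi(y)=y\log y-y+1$ and $h=\delta_{[0,r]}$. Take $\cX=L^\infty$ and
$f(\cdot,x)=Wx^2$, with $W$ standard exponential under $\PP$. Then $\cI$ is finite
and the hypotheses of \eqref{eq:Owari} hold. Here $\phi^*(x)=e^x-1$ and
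$\sigma_t=\sqrt t\,\sigma_1$, where $\sigma_1$ is the support function of
$C=\{\xi\in L^\infty:\E[e^{W\xi^2}]<\infty\}$. With $0/0=0$, we obtain
\[
  \cI^*(\nu)=\frac14\min_{D(Q)\le r}\left\{
  \E\left[\frac{(d\nu_r/d\PP)^2}{W\,dQ/d\PP}\right]
  +\frac{\sigma_1(\nu_s)^2}{r-D(Q)}\right\}.
\]
The two parts of $\nu$ compete for the entropy $r$.

The set $C$ is a convex neighbourhood of $0$ and $1\notin C$. So some $\nu\ne0$ in $ba$
has $0<\sigma_1(\nu)<\infty$. It is singular, because $C$ contains the subspaces
$\ind_{\{W\le n\}}L^\infty$. For this $\nu$ we have
$\cI^*(\nu)=\sigma_1(\nu)^2/(4r)$, while the bounds in \eqref{eq:Owari} are $0$ and
$\infty$. (The lower one is finite, and hence zero since $\cD$ is a cone.)
\end{example}

\begin{example}[Moment constraint]\label{ex:moment}
Let $V:\Omega\to[0,\infty)$ be measurable, unbounded and zero at some point. Let
$\gamma=\delta_{\mathcal P}$ with $\mathcal P=\{Q\in\cQ:\E_Q[V]\le1\}$. For
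$\Omega=\R^k$ and $V(\omega)=|\omega|^p$, this set is neither dominated nor setwise
compact. We show in Appendix~\ref{app} that $\cU=L^\rho$ consists of the $X$ with
$X/(1+V)$ bounded, that $\mu(X):=\lim_N\mu(X\ind_{\{V\le N\}})$ extends each
$\mu\in\cM_\gamma$ to $L^\rho$, and that
\begin{equation}\label{eq:moment}
  \tau(X|\mu)=\mu(X)-\mu_r(X)+\bigl(1-\mu(V)\bigr)\theta_V(X),\qquad
  \theta_V(X):=\lim_N\sup_{\{V>N\}}\frac{X^+}V.
\end{equation}

The counterexample in \cite[\S3.1]{O15} is the case $\Omega=\mathbb N$, $V(1)=0$,
$V(n)=n$ for $n\ge2$, with $\cX=\ell^\infty$ and $f(n,x)=n\,u(x)$, where
$u(x)=x^+e^x$. There $\mathcal P$ is compact and
$\theta_V(f(\xi))=u(\limsup_n\xi(n))$. If $\nu_s\ge0$, then
$\nu_s(\xi)\le\|\nu_s\|\limsup_n\xi(n)$, with equality for constant $\xi$. Hence, for
every $\nu\in ba_+$,
\[
  \cI^*(\nu)=\min_{Q\in\mathcal P}\Bigl\{\sum_{n\ge1}
  \tilde u^*\bigl(\nu(\{n\}),nQ(\{n\})\bigr)
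  +\tilde u^*\bigl(\|\nu_s\|,1-\E_Q[V]\bigr)\Bigr\}.
\]
Outside $ba_+$ the conjugate is infinite, since $\cI$ is increasing. For $\nu_r=0$ the
formula gives $u^*(\|\nu\|)$, the value found in \cite{O15}.
\end{example}

\section{Proofs}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:pfmain}

We begin with a local form of Rockafellar's interchange rule. It holds on any
measurable space.

\begin{lemma}\label{lem:inter}
Let $m$ be a finite measure, $\eta\in L^1(m;\R^d)$ and $\psi\in L^1_+(m)$, and write
$G(\zeta)=\zeta\cdot\eta-\psi f(\zeta)$. Let $\xi$ be measurable with $f(\xi)<\infty$
$m$-a.e.\ and $G(\xi)\in L^1(m)$. Let $A_n$ be increasing measurable sets with
$m(A_n^c)\to0$. Call a measurable $\zeta$ a \emph{local modification} of $\xi$ if
$\zeta=\xi$ outside a measurable subset of some $A_n$ on which $\xi$, $\zeta$,
$f(\xi)$ and $f(\zeta)$ are bounded. Then
\[
  \int\tilde f^*(\cdot,\eta,\psi)\,dm
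  =\sup\Bigl\{\int G(\zeta)\,dm:\ \zeta\text{ a local modification of }\xi\Bigr\}.
\]
\end{lemma}

\begin{proof}
The inequality ``$\ge$'' holds pointwise. Take $x_j$ as in \eqref{eq:Castaing}. On
$\{f(\xi)<\infty\}$ let $\zeta_J$ be, at each point, the first of
$\xi,x_1,\dots,x_J$ for which $G$ is largest. Elsewhere let $\zeta_J=\xi$. Then
$G(\xi)\le G(\zeta_J)\uparrow\tilde f^*(\cdot,\eta,\psi)$ $m$-a.e. For fixed $J$, the
sets
\[
  B_n=A_n\cap\{|\xi|+|\zeta_J|+|f(\xi)|+|f(\zeta_J)|\le n\}
\]
increase to a set of full $m$-measure. Each
$\zeta_{J,n}=\zeta_J\ind_{B_n}+\xi\ind_{B_n^c}$ is a local modification, and
$G(\xi)\le G(\zeta_{J,n})\uparrow G(\zeta_J)$ $m$-a.e. Apply monotone convergence in
$n$, and then in $J$.
\end{proof}

The next lemma separates the two parts of $\nu$ for a fixed model.

\begin{lemma}\label{lem:sep}
For $\nu\in\cX'$ and $\mu\in\cM_\gamma$,
\[
  \sup_{\xi\in\cX_f}\bigl(\nu(\xi)-\bar\rho(f(\xi)|\mu)\bigr)
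  =\cH_{f^*}(\nu_r|\mu_r)+\bar\gamma(\mu)+\cS_f(\nu_s|\mu).
\]
\end{lemma}

\begin{proof}
Take $m,\eta,\psi$ as in \eqref{eq:H} and $G$ as in Lemma~\ref{lem:inter}. Put
$T(\xi)=\nu_s(\xi)-\tau(f(\xi)|\mu)$. By \eqref{eq:tau},
\begin{equation}\label{eq:dec}
  \nu(\xi)-\bar\rho(f(\xi)|\mu)=\int G(\xi)\,dm+\bar\gamma(\mu)+T(\xi),
  \qquad\xi\in\cX_f,
\end{equation}
and all terms are finite. This gives ``$\le$''.

Let $\nu_s^1,\dots,\nu_s^d\in ba^s$ be the components of $\nu_s|_{L^\infty_d}$. Choose
$A_n$ by \eqref{eq:YH} for $m$ and $\lambda=\mu_s+\sum_i|\nu_s^i|$. Fix $\xi\in\cX_f$
and let $\zeta$ be a local modification of it. Both $\zeta-\xi$ and
$f(\zeta)-f(\xi)$ are bounded and vanish outside some $A_n$. Hence $\zeta\in\cX_f$,
$\nu_s(\zeta)=\nu_s(\xi)$, and $\tau(f(\zeta)|\mu)=\tau(f(\xi)|\mu)$ by
\eqref{eq:shift}. Thus $T(\zeta)=T(\xi)$.

Apply \eqref{eq:dec} to $\zeta$ and take the supremum over $\zeta$. By
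Lemma~\ref{lem:inter}, the left-hand side of the assertion is at least
$\cH_{f^*}(\nu_r|\mu_r)+\bar\gamma(\mu)+T(\xi)$. Now take the supremum over $\xi$.
\end{proof}

We shall use the following standard multiplier rule twice.

\begin{lemma}\label{lem:mult}
Let $\Phi:\cX\times L^\infty\to(-\infty,\infty]$ be convex, and increasing in its
second argument. Suppose that $\Phi(\xi_0,\varepsilon)<\infty$ for some $\xi_0$ and
some constant $\varepsilon>0$, and that $c:=\inf_\xi\Phi(\xi,0)>-\infty$. Then there is
$\lambda\in ba$ with $\Phi(\xi,Y)\ge c+\lambda(Y)$ for all $\xi$ and $Y$.
\end{lemma}

\begin{proof}
The function $p(Y)=\inf_\xi\Phi(\xi,Y)$ is convex, finite at $0$, and bounded above on
$\{\|Y\|_\infty\le\varepsilon\}$. Such a function is continuous and has a subgradient
$\lambda$ at $0$ \cite[Ch.~I]{ET}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:core}, $\cI^*(\nu)=\sup_{\xi\in\cX_f}(\nu(\xi)-\rho(f(\xi)))$. Since
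$\bar\rho(\cdot|\mu)\le\rho$, Lemma~\ref{lem:sep} shows that $\cI^*(\nu)$ is at most the
expression in braces in \eqref{eq:main}, for every $\mu\in\cM_\gamma$. If
$\cI^*(\nu)=\infty$, this completes the proof.

Otherwise apply Lemma~\ref{lem:mult} to $\Phi(\xi,Y)=\rho(f(\xi)+Y)-\nu(\xi)$, for
which $c=-\cI^*(\nu)$. We obtain $\mu\in ba$ with
\[
  \rho(f(\xi)+Y)-\mu(Y)\ge\nu(\xi)-\cI^*(\nu),\qquad\xi\in\cX,\ Y\in L^\infty.
\]
Taking the infimum over $Y$ and using \eqref{eq:env}, we get
\[
  \bar\rho(f(\xi)|\mu)\ge\nu(\xi)-\cI^*(\nu),\qquad\xi\in\cX_f.
\]
In particular $\bar\rho(f(\xi_0)|\mu)$ is finite, so $\mu\in\cM_\gamma$ by
Lemma~\ref{lem:env}. By Lemma~\ref{lem:sep}, the expression in braces at this $\mu$ is
at most $\cI^*(\nu)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:split}}\label{sec:pfsplit}

Under (iv), \eqref{eq:core} gives $\cS_f(\nu_s|Q)=\sup_{\dom\cI}\nu_s$ for every $Q$, so
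(i) follows from Theorem~\ref{thm:main}. The integrands in (ii) satisfy
Assumption~\ref{as:f} with $\xi_0=0$, so (i) implies (ii).

\begin{proof}[Proof of (ii) $\Rightarrow$ (iii)]
Let $X_n\downarrow X$ in $\cU$. Put $W=1+|X|+|X_1|$, $\xi_n=X_n/W$, $\xi=X/W$ and
$f(\cdot,x)=Wx$. Then $\cI(\zeta)=\sup_Q(\E_Q[W\zeta]-\gamma(Q))$ is
$\sigma(L^\infty,ca)$-lsc, so Proposition~\ref{prop:rigid} applies. Since $\cU$ is
open, $\cI(\xi_1+\varepsilon)<\infty$ for some $\varepsilon>0$.

Fix a real $c<\inf_n\rho(X_n)$ and consider
\[
  K_n=\{\nu\in ba_+:\ \nu(\xi_n)-\cI^*(\nu)\ge c\}.
\]
These sets are weak* closed and decreasing. They are nonempty: if
$\E_Q[X_n]-\gamma(Q)\ge c$, then $d\nu=W\,dQ$ satisfies $\cI^*(\nu)\le\gamma(Q)$ and
lies in $K_n$. They are bounded, because each $\nu\in K_1$ satisfies
\[
  c+\varepsilon\nu(\Omega)\le\nu(\xi_1+\varepsilon)-\cI^*(\nu)\le\cI(\xi_1+\varepsilon).
\]
By compactness there is $\nu\in\bigcap_nK_n$. As $\xi_n\in\dom\cI$,
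Proposition~\ref{prop:rigid} gives $\cI^*(\nu)\ge\cI^*(\nu_r)+\nu_s(\xi_n)$. Hence, by
dominated convergence,
\[
  c\le\nu_r(\xi_n)-\cI^*(\nu_r)\longrightarrow\nu_r(\xi)-\cI^*(\nu_r)
  \le\cI(\xi)=\rho(X).
\]
Thus $\inf_n\rho(X_n)\le\rho(X)$. The reverse inequality is monotonicity.
\end{proof}

\begin{proof}[Proof of (iii) $\Rightarrow$ (iv)]
Let $\mu\in\cM_\gamma$ and $B_n\downarrow\emptyset$. For every $k>0$,
\[
  k\mu(B_n)\le\bar\gamma(\mu)+\rho(k\ind_{B_n})\longrightarrow\bar\gamma(\mu).
\]
So $\mu(B_n)\to0$. Thus $\mu$ is countably additive, and $\mu\in\cQ_\gamma$ by
Lemma~\ref{lem:env}(a).

Next let $X\in\cU$, $Q\in\cQ_\gamma$ and $Y\in L^\infty$. The functions
$X_{n,k}=Y+(X^+-n)^+-(X^--k)^+$ lie in $X+L^\infty$. By \eqref{eq:shift},
\[
  \tau(X|Q)=\tau(X_{n,k}|Q)\le\rho(X_{n,k})-\E_Q[X_{n,k}]+\gamma(Q).
\]
As $n\to\infty$, $X_{n,k}$ decreases to $Y-(X^--k)^+$, which is at most $Y$ and lies in
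$\cU$. Therefore (iii) gives
\[
  \tau(X|Q)\le\rho(Y)-\E_Q[Y]+\E_Q[(X^--k)^+]+\gamma(Q).
\]
Let $k\to\infty$ and take the infimum over $Y$. This gives
$\tau(X|Q)\le-\bar\gamma(Q)+\gamma(Q)=0$, and $\tau(X|Q)\ge0$ by Lemma~\ref{lem:tau}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:finite}}\label{sec:pffinite}

The next lemma transfers to $L^\infty$ Rockafellar's formula for integral functionals
on continuous functions \cite{R71}. We include the short proof.

\begin{lemma}\label{lem:stone}
The function $\hat g$ is continuous on $K\times\R^d$ and convex in $x$. For
$\nu\in ba_d$ and $\lambda\in ba_+$,
\[
  \sup_{\xi\in L^\infty_d}\bigl(\nu(\xi)-\lambda(g(\xi))\bigr)
  =\cH_{\hat g^*}(\hat\nu|\hat\lambda).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:w} and convexity, $g(\omega,\cdot)$ is $2C_{n+1}$-Lipschitz on
$\{|x|\le n\}$ for $\omega$ outside a polar set. The Gelfand map is an isometry that
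preserves order. So $\hat g(k,\cdot)$ is convex with the same Lipschitz bounds, and
$\hat g$ is continuous. The identity $\widehat{g(\xi)}=\hat g(\hat\xi)$ holds for simple
$\xi$, since the Gelfand map is multiplicative. It extends to $L^\infty_d$ by uniform
approximation.

The supremum in the statement is therefore that of
$\int\zeta\cdot d\hat\nu-\int\hat g(\zeta)\,d\hat\lambda$ over $\zeta\in C(K;\R^d)$. Let
$m=|\hat\nu|+\hat\lambda$. By Lusin's theorem, every bounded Borel function on $K$ is
the $m$-a.e.\ limit of a uniformly bounded sequence of continuous functions. So the
supremum is unchanged if $\zeta$ ranges over bounded Borel functions. These are
exactly the local modifications of $\xi=0$ for $A_n=K$, and Lemma~\ref{lem:inter} on
$K$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
For $Y\in L^\infty$, let $\kappa(Y)=\tau(wY|\mu)$ if $wY\in\cU$, and $\kappa(Y)=\infty$
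otherwise. By Lemma~\ref{lem:tau}, $\kappa$ is convex and increasing, with
$\kappa(0)=0$. Its conjugate is $\gamma_s(\cdot|\mu)$, and
\[
  S:=\cS_f(\nu_s|\mu)=\sup_{\xi\in L^\infty_d}\bigl(\nu_s(\xi)-\kappa(g(\xi))\bigr).
\]
For $\lambda\in ba^s_+$ we have
$-\kappa(g(\xi))\le\gamma_s(\lambda|\mu)-\lambda(g(\xi))$. With
Lemma~\ref{lem:stone} this gives
$S\le\cH_{\hat g^*}(\hat\nu_s|\hat\lambda)+\gamma_s(\lambda|\mu)$. We may therefore
assume $S<\infty$.

Since $\cU$ is open, $\kappa(g(\xi_0)+\varepsilon)<\infty$ for some $\varepsilon>0$.
Apply Lemma~\ref{lem:mult} to $\Phi(\xi,Y)=\kappa(g(\xi)+Y)-\nu_s(\xi)$, and substitute
$Y=Z-g(\xi)$. We obtain $\lambda\in ba$ with
\begin{equation}\label{eq:lam}
  \bigl[\nu_s(\xi)-\lambda(g(\xi))\bigr]+\bigl[\lambda(Z)-\kappa(Z)\bigr]\le S,
  \qquad\xi\in L^\infty_d,\ Z\in L^\infty.
\end{equation}
In particular $\gamma_s(\lambda|\mu)<\infty$. As $\kappa\le0$ on $-L^\infty_+$, this
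forces $\lambda\ge0$.

To see that $\lambda$ is singular, take $A_n$ from \eqref{eq:YH} for the pair
$\lambda_r$, $\mu_s$, and put $B_n=A_n\cap\{w\le n\}$. By \eqref{eq:shift},
$\kappa(k\ind_{B_n})=\mu_s(kw\ind_{B_n})=0$ for all $k>0$. Hence $\lambda(B_n)=0$, and
$\lambda_r(\Omega)=\lim_n\lambda_r(B_n)=0$. Finally, taking suprema in \eqref{eq:lam}
gives $\cH_{\hat g^*}(\hat\nu_s|\hat\lambda)+\gamma_s(\lambda|\mu)\le S$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:phi}}\label{sec:pfphi}

Fix $X\in\cU$ and $Q\in\cQ_\gamma$, and write $\psi=dQ/d\PP$ and $D=D(Q)$. Note that
$X\in L^1(\PP)$, since $\gamma(\PP)=0$. Also, $\E[\phi^*(X/t)]$ is finite for
$t>\theta(X)$ and infinite for $0<t<\theta(X)$.

\begin{proof}[Proof of ``$\ge$'' in \eqref{eq:phi}]
Since $\tau(X|Q)\ge0$, we may assume $\theta(X)\in(0,\infty]$. Fix $0<t<\theta(X)$, and
$0<s<s'$ with $h(D+s')<\infty$. It suffices to prove that
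\begin{equation}\label{eq:low}
  \tau(X|Q)\ge ts-h(D+s')+h(D),
\end{equation}
for then we let $s\uparrow s'$ and $t\uparrow\theta(X)$. To do so, we spend an amount
$s$ of divergence far out in the tail of $X$.

Let $Z$ be the right derivative of $\phi^*$ at $X/t$, so that
$XZ/t=\phi(Z)+\phi^*(X/t)$. We have $\phi^*(0)=0$ and $\phi^*(x)\ge x$. Hence $Z\ge1$
and $\phi^*(X/t)\ge0$ on $\{X>0\}$. The function $\phi^*(X/t)$ has infinite expectation
and is bounded on $\{X\le n\}$. So we can choose $n'>n$ such that
$B_n=\{n<X\le n'\}$ satisfies
\[
  nts\le b_n:=\E[XZ\ind_{B_n}]<\infty.
\]
Put $a_n=ts/b_n\le1/n$ and $Z_n=Z\ind_{B_n}+\ind_{B_n^c}$. Define a probability $Q_n$ by
\[
  \frac{dQ_n}{d\PP}=\frac{(1-a_n)\psi+a_nZ_n}{c_n},\qquad c_n=1-a_n+a_n\E[Z_n].
\]
We have $0\le c_n-1\le a_n\E[Z\ind_{B_n}]\le ts/n$. Thus $Q_n\to Q$ in $L^1(\PP)$, and
\[
  \E_{Q_n}[X]=\frac{(1-a_n)\E_Q[X]+ts+a_n\E[X\ind_{B_n^c}]}{c_n}
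  \longrightarrow\E_Q[X]+ts.
\]
The density of $Q_n$ is a convex combination of $\psi$, $Z_n$ and $0$, and
$a_n\E[\phi(Z_n)]\le a_nb_n/t=s$. Therefore
\[
  D(Q_n)\le D+s+(1-1/c_n)\phi(0)\le D+s'
\]
for large $n$. It follows that $\bar\rho(X|Q)\ge\E_Q[X]+ts-h(D+s')$, which is
\eqref{eq:low}.
\end{proof}

Apply \eqref{eq:low} with $Q=\PP$ and small $s'$. As $\tau$ is finite, $\theta$ is finite
on $\cU$, and hence on $L^\rho$ by positive homogeneity.

\begin{proof}[Proof of ``$\le$'' in \eqref{eq:phi}]
By Lemma~\ref{lem:env}(b), there are $Q_n\in\cQ_\gamma$ with densities $\psi_n\to\psi$ in
$L^1(\PP)$ and $\E_{Q_n}[X]-\gamma(Q_n)\to\bar\rho(X|Q)$. By \eqref{eq:two} the sequence
$\gamma(Q_n)$ is bounded, and hence so is $D(Q_n)$. Along a subsequence,
$\psi_n\to\psi$ a.s.\ and $D(Q_n)\to D+s$, where $s\ge0$ by Fatou's lemma.

For $t>\theta(X)$ we have $X\psi_n-t\phi(\psi_n)\le t\phi^*(X/t)\in L^1(\PP)$. Fatou's
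lemma gives
\[
  \limsup_n\bigl(\E_{Q_n}[X]-tD(Q_n)\bigr)\le\E_Q[X]-tD,
\]
that is, $\limsup_n\E_{Q_n}[X]\le\E_Q[X]+ts$. Let $t\downarrow\theta(X)$ and use the
lower semicontinuity of $h$. We obtain
$\bar\rho(X|Q)\le\E_Q[X]+s\,\theta(X)-h(D+s)$, as required.
\end{proof}

\begin{proof}[Proof of (a) and (b)]
Let $h^*(t)=\sup_{s\ge0}(st-h(s))$. If $X^-\in L^\rho$ and $t>0$, Young's inequality
gives
\begin{equation}\label{eq:young}
  \rho(X)\le h^*(t)+t\,\E[\phi^*(X/t)].
\end{equation}

(a) Since $\cM_\gamma=\cQ_\gamma$, we have to decide when $\tau=0$. This holds if
$\theta=0$. If $h$ is linear, the right-hand side of \eqref{eq:phi} is $0$ or $\infty$,
and it is $0$ because $\tau$ is finite.

In the remaining case $h'(0+)<\ell:=\lim_{s\to\infty}h(s)/s$. Fix $t$ with
$h'(0+)<t<\ell$. By scaling, there is $X\in L^\rho$ with $\theta(X)=t$. Choose $a>1$ and
$t'$ with $at<t'<\ell$. Then $h^*(t')<\infty$, and \eqref{eq:young} applied to $aX$ and
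$t'$ shows that $X\in\cU$. By \eqref{eq:phi}, $\tau(X|\PP)=h^*(t)>0$.

(b) Here $\cU=L^\rho$, $h^*(t)=rt$ and $\tau(X|Q)=(r-D(Q))\theta(X)$. By
\eqref{eq:young} and the finiteness of $\theta$ on $L^\rho$, we have $\xi\in\cX_f$ if
and only if $\theta(f(\xi))<\infty$. So $\cS_f(\nu_s|Q)$ is the supremum of
$\nu_s(\xi)-t(r-D(Q))$ over the pairs $(\xi,t)$ with $\E[\phi^*(f(\xi)/t)]<\infty$.
Maximize first over $\xi$, and apply Corollary~\ref{cor:compact}.
\end{proof}

\appendix
\section{Details of Example~\ref{ex:moment}}\label{app}

Let $V(\omega_0)=0$. For each $\omega$, the set $\mathcal P$ contains the measure with
mass $1/(1+V(\omega))$ at $\omega$ and the remaining mass at $\omega_0$. So only the
empty set is polar, and $X\in L^\rho$ if and only if $X/(1+V)$ is bounded.

Let $\mu\in\cM_\gamma$. As $\rho$ is positively homogeneous, $\bar\gamma(\mu)=0$, that
is, $\mu\le\rho$ on $L^\infty$. Thus $\mu(V\ind_{\{V\le N\}})\le1$ and
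$\mu(V>N)\le1/N$. Consequently $\mu(X)=\lim_N\mu(X\ind_{\{V\le N\}})$ defines a positive
linear extension of $\mu$ to $L^\rho$, with $\mu(V)\le1$. Formula \eqref{eq:moment} is
equivalent to
\begin{equation}\label{eq:app}
  \bar\rho(X|\mu)=\mu(X)+\bigl(1-\mu(V)\bigr)\theta_V(X).
\end{equation}

Let $t>\theta_V(X)$. For large $N$ we have $X\le tV$ on $\{V>N\}$, and so
\[
  \E_Q[X]\le t+\E_Q\bigl[(X-tV)\ind_{\{V\le N\}}\bigr],\qquad Q\in\mathcal P.
\]
The last integrand is bounded. Letting $Q\to\mu$, then $N\to\infty$, and then
$t\downarrow\theta_V(X)$, we obtain ``$\le$'' in \eqref{eq:app}.

Conversely, $v(s)=\sup\{\E_Q[X]:Q\in\cQ,\ \E_Q[V]\le s\}$ is finite, concave and
nondecreasing on $[0,\infty)$, with $v(1)=\rho(X)$. Let $b\ge0$ be a supergradient of $v$
at $1$. Testing with point masses gives $X\le\rho(X)+b(V-1)$. Hence $\theta_V(X)\le b$,
and
\[
  \rho(X)\ge\mu(X)+b\bigl(1-\mu(V)\bigr)\ge\mu(X)+\bigl(1-\mu(V)\bigr)\theta_V(X).
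\]
Apply this to $X+Y$ with $Y\in L^\infty$. Since $\theta_V(X+Y)=\theta_V(X)$,
\eqref{eq:env} gives ``$\ge$'' in \eqref{eq:app}.

A growth rate of the same kind as $\theta_V$ appears in the duality theory of
Wasserstein balls \cite{GK}.

\end{document}
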